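\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathrm e}
\newcommand{\sat}[1]{\langle #1\rangle}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tdet}{tdet}

\title{The Tropical Bases of a Tropical Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the tropical bases of an arbitrary tropical linear space and determine when the minimal one is unique. We show that the tropical rank conjecture of Yu and Yuster holds exactly in codimension at most two, and prove a corrected criterion in general. We also show that $O\big(\binom nd/d\big)$ circuits cut out any tropical linear space of rank $d$ in $n$-space. This order is optimal for all $d$ and $n$, and for fixed $d$ we find the sharp asymptotic constant.
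\end{abstract}

\maketitle

\section{Introduction}

We work over $\TT=\RR\cup\{\infty\}$, with minimum as tropical sum and addition as tropical product. Put $E=[n]$. A vector $a\in\TT^E$ has \emph{support} $\{i:a_i<\infty\}$ and defines the \emph{tropical hyperplane} $\cT(a)$ of all $x\in\TT^E$ for which $\min_i(a_i+x_i)$ is infinite or occurs at two or more indices.

Fix $1\le d<n$ and write $k=n-d$. A \emph{valuated matroid} \cite{DW} is a function $p:\binom Ed\to\TT$, not identically $\infty$, such that for all $B,B'$ and $b\in B\setminus B'$ there is $b'\in B'\setminus B$ with $p(B)+p(B')\ge p(B-b+b')+p(B'-b'+b)$. The sets on which $p$ is finite are the bases of a matroid $M$, which we always assume to have no loops. Each circuit $C$ of $M$ is the support of a vector, also called a circuit, with entries $p(D-i)$ for $i\in C$. Here $D$ is any spanning $(d+1)$-set containing $C$, and its choice only changes the vector by a constant. The hyperplanes of the circuits meet in the \emph{tropical linear space} $L$ of $p$. It has \emph{constant coefficients} if $p$ takes only the values $0$ and $\infty$.

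An \emph{equation} of $L$ is a vector $a$ with nonempty support and $L\subseteq\cT(a)$. A finite set $A$ of equations is a \emph{tropical basis} if $\cT(A):=\bigcap_{a\in A}\cT(a)$ equals $L$. By a \emph{minimal tropical basis} we mean an inclusion-minimal one made of circuits.

Yu and Yuster \cite{YY} proved that, with constant coefficients, the minimal tropical basis is unique for simple graphic and cographic matroids and for $R_{10}$. Nakajima \cite{Na} extended this to simple binary matroids; see also B\'erczi, Boros and Makino \cite{BBM}. Hochst\"attler \cite{Ho} enlarged the class further, and showed that a simple matroid has a unique minimal tropical basis precisely when its closed circuits form a tropical basis. All of these results concern constant coefficients.

We treat all valuated matroids, realizable or not. Section 2 reduces the property of being a tropical basis to finitely many local conditions. In Section 3 we find that each circuit contributes at only one location, so that the minimal tropical bases are obtained by independent local choices (Theorem~\ref{minimal}). This characterizes uniqueness by forbidden substructures. It also gives all minimal tropical bases when the cells of the matroid subdivision are binary, and an explicit list of forbidden flats for ternary matroids.

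For realizable $L$ with $p$ finite, Yu and Yuster showed that any $k$ columns of the matrix of a tropical basis have tropical rank $k$, and they conjectured the converse. In Section 4 we strengthen their condition to one that is necessary and sufficient for every $L$ (Theorem~\ref{cramer}). The conjecture itself holds for $k\le2$ and fails whenever $3\le k<n$.

Section 5 concerns the least number $\tau(d,n)$ of hyperplanes that suffices to cut out every $L$, which Speyer and Sturmfels \cite{SS} asked for. The uniform matroid $U_{d,n}$ gives $\tau(d,n)\ge\binom nd/(d+1)$ \cite[Theorem 2.10]{BJSST}. We prove that this is sharp up to an absolute constant for all $d$ and $n$, and that $\tau(d,n)\sim\frac2{2d+1}\binom nd$ for each fixed $d\ge2$.

\section{A local criterion}

We use the following standard facts \cite{DW,Mu,Ri,Sp}. For $y\in\RR^E$, the bases minimizing $p(B)-\sum_{i\in B}y_i$ form a matroid $M_y$. The polytopes of these matroids subdivide that of $M$, and $y\in L$ if and only if $M_y$ has no loops. For $G\subseteq E$ and small $\epsilon>0$, the matroid at $y-\epsilon\one_{E\setminus G}$ is $M_y|G\oplus M_y/G$.

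Given a basis $B$ of $M$, put $c_{zb}=p(B-b+z)-p(B)$ for $z\notin B$ and $b\in B$. Then $B$ is a basis of $M_y$ if and only if $y_z\le c_{zb}+y_b$ for all such $z,b$. In that case the fundamental circuit of $z$ in $M_y$ consists of $z$ and those $b$ giving equality. So the conditions
\begin{equation}\label{local}
y_z=\min_{b\in B}\,(c_{zb}+y_b)\qquad\text{for all }z\notin B
\end{equation}
say exactly that $y\in L$ and $B$ is a basis of $M_y$.

For a nonempty flat $F$ of $M$, the circuits inside $F$ are those of a valuated matroid $p|F$. We write $L_F\subseteq\TT^F$ for its tropical linear space and $M_{F,y}$ for its matroid at $y\in\RR^F$. If $a$ is supported in $F$, let $\ini_y(a)$ be the set of indices at which $a_i+y_i$ is least.

\begin{lemma}\label{extend}
Let $y$ be a finite point of $L_F$.
\begin{enumerate}
\item[(a)] The point $y$ extends to finite points of $L$ whose coordinates outside $F$ are all arbitrarily negative.
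\item[(b)] If $a$ is an equation of $L$ supported in $F$, then $\ini_y(a)$ is a union of circuits of $M_{F,y}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Extend a basis of $M_{F,y}$ to a basis $B$ of $M$. Put $y_b=-s$ for $b\in B\setminus F$, and define the coordinates outside $B$ by \eqref{local}. For $z\in F$ this returns the given $y_z$. For $z\notin F$, some $c_{zb}$ with $b\notin F$ is finite, and $y_z\le c_{zb}-s$.

(b) Suppose $e\in\ini_y(a)$ lies outside the closure $G$ of $\ini_y(a)-e$ in $M_{F,y}$. For small $\epsilon>0$ the point $y-\epsilon\one_{F\setminus G}$ is in $L_F$, and there $a$ attains its minimum only at $e$. This contradicts (a).
\end{proof}

A \emph{site} is a pair $v=(F,y)$, with $F$ a nonempty flat and $y$ a finite point of $L_F$ taken modulo $\RR\one$, such that $N_v:=M_{F,y}$ has a spanning circuit.

\begin{lemma}\label{sites}
Every spanning circuit of $N_v$ is a circuit of $M$. Every circuit of $M$ is a spanning circuit of $N_v$ for exactly one site $v$.
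\end{lemma}

\begin{proof}
If $C$ is a spanning circuit of $M_{F,y}$, then $C-z$ is a basis of $M|F$ for each $z\in C$. Hence $C$ is a circuit of $M$ with closure $F$. Conversely, let $C$ be a circuit of $M$, fix $z\in C$, and put $F=\cl(C)$ and $B=C-z$. The requirement on $y\in\RR^F$ is that \eqref{local} holds for $p|F$ and that $c_{zb}+y_b$ is the same for all $b\in B$. This has exactly one solution modulo $\RR\one$.
\end{proof}

In particular there are finitely many sites. With constant coefficients they are the pairs $(\cl(C),0)$.

Let $N$ be a loopless matroid on $F$. Call $X\subseteq F$ \emph{saturated} if $X$ spans $N$ and contains the closure of each of its nonspanning subsets. Equivalently, $X$ spans $N$, and $B+z$ is a circuit for every basis $B\subseteq X$ and every $z\notin X$. We call $X$ \emph{proper} if $X\ne F$. An equation $a$ \emph{cuts} $X$ at $(F,y)$ if it is supported in $F$ and $|\ini_y(a)\setminus X|=1$.

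\begin{theorem}\label{criterion}
A finite set $A$ of equations is a tropical basis if and only if, at every site $v$, every proper saturated set of $N_v$ is cut by a member of $A$. In that case every proper spanning set of $N_v$ is cut as well.
\end{theorem}

For circuits with constant coefficients, this is a form of the test by quasi-closed sets from the theory of implicational bases \cite{GD,Wi}.

\begin{proof}
A \emph{defect} is a triple $(F,y,Z)$, where $F$ is a flat, $y$ is a finite point of $L_F$ and $\emptyset\ne Z\subseteq F$, such that $F\setminus Z$ spans $M_{F,y}$ and is cut at $(F,y)$ by no member of $A$.

\emph{The condition is necessary.} We show that a tropical basis has no defect. Given a defect $(F,y,Z)$, extend $y$ to $\tilde y\in L$ by Lemma~\ref{extend}(a), so that $\ini_{\tilde y}(a)$ misses $F$ whenever $a\in A$ is not supported in $F$. Each $\ini_{\tilde y}(a)$ has at least two elements, and none meets $Z$ in exactly one. So $x=\tilde y-\epsilon\one_Z$ lies in $\cT(A)$ for small $\epsilon>0$. Take a basis $B\subseteq F\setminus Z$ of $M_{F,y}$ and $z\in Z$. By \eqref{local}, the circuit of $M$ in $B+z$ attains its minimum at $x$ only at $z$. Thus $x\notin L$.

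\emph{The condition is sufficient.} Suppose $x\in\cT(A)\setminus L$. We may assume $x$ is finite, by taking its coordinatewise minimum with a finite point of $L$ whose coordinates are very large. Choose a basis $B$ of $M_x$, and let $y\in L$ agree with $x$ on $B$ and satisfy \eqref{local}. Then $y\ge x$ and $y\ne x$. Let $Z$ be the set of indices where $y_i-x_i$ is greatest; it misses $B$. If $a\in A$ and $\ini_y(a)$ meets $Z$, then $\ini_y(a)\cap Z=\ini_x(a)$ has at least two elements. Hence $(E,y,Z)$ is a defect.

Now choose a defect $(F,y,Z)$ with $|Z|$ least and, subject to this, with $|F|$ least. Let $S$ be the set of finite $y'\in L_F$ such that $y'\le y$, the two points agree on $Z$, and $F\setminus Z$ spans $M_{F,y'}$. Every $y'\in S$ gives a defect $(F,y',Z)$. Indeed, if $\ini_{y'}(a)$ meets $Z$, then $a$ has the same minimum at $y'$ as at $y$, so $\ini_{y'}(a)\cap Z=\ini_y(a)\cap Z$.

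By \eqref{local}, $S$ is a finite union of closed polyhedra, on each of which a fixed $B\subseteq F\setminus Z$ is a basis of $M_{F,y'}$. Suppose one of them contains a ray $\{y'-su:s\ge0\}$. Then $u\ge0$, and $F'=\{i:u_i=0\}$ satisfies $Z\subseteq F'\subsetneq F$. A circuit in $F$ with exactly one element outside $F'$ would be violated far along the ray, so $F'$ is a flat. For $w\in F'\setminus B$, condition \eqref{local} along the ray forces $c_{wb}=\infty$ for all $b\in B\setminus F'$. So $B\cap F'$ is a basis of $M|F'$, and \eqref{local} holds for it at $y'|_{F'}$. Then $(F',y'|_{F'},Z)$ is a defect, contrary to the choice of $F$.

Therefore $S$ is compact, and we may assume that $y$ has the least coordinate sum in $S$. We claim that $X=F\setminus Z$ is saturated in $N=M_{F,y}$. Otherwise some nonspanning subset of $X$ has a closure $G$ that meets $Z$. For small $\epsilon>0$, the point $y'=y-\epsilon\one_{F\setminus G}$ lies in $L_F$, and its matroid $N|G\oplus N/G$ is spanned by $F\setminus(Z\cap G)$. If $\ini_{y'}(a)$ meets $G$, then $\ini_y(a)\subseteq G$ and $\ini_{y'}(a)\cap Z\cap G=\ini_y(a)\cap Z$. So $(F,y',Z\cap G)$ is a defect, and $Z\subseteq G$ by the choice of $Z$. But then $y'\in S$ has a smaller coordinate sum than $y$.

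This proves the claim. So $(F,y)$ is a site with a proper saturated set that no member of $A$ cuts.
\end{proof}

\section{Minimal tropical bases}

A set $C$ \emph{cuts} a set $X$ if $|C\setminus X|=1$. A \emph{cutting family} of a loopless matroid $N$ is a family of spanning circuits such that every proper saturated set is cut by one of them. For instance, the spanning circuits through a fixed element $e$ form a cutting family. If $e\notin X$, add $e$ to a basis in $X$. If $e\in X$, extend $e$ to a basis in $X$ and add any element outside $X$.

\begin{theorem}\label{minimal}
The minimal tropical bases of $L$ are exactly the disjoint unions $\bigsqcup_v\D_v$, where $v$ runs over the sites and $\D_v$ is any inclusion-minimal cutting family of $N_v$.

The minimal tropical basis is unique if and only if, for every site $v=(F,y)$ such that $N_v$ has a proper saturated set, the flat $F$ is a circuit of $M$. It then consists of the closed circuits of $M$.
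\end{theorem}

\begin{proof}
Suppose the equation of a circuit $C$ of $M$ cuts a proper saturated set $X$ at $v=(F,y)$, and let $z$ be the element of $\ini_y(C)$ outside $X$. By Lemma~\ref{extend}(b), $\ini_y(C)$ contains a circuit $C'$ of $N_v$ through $z$. Since $X$ is saturated, $C'$ is spanning. By Lemma~\ref{sites} it is a circuit of $M$, so $C'=C$. Conversely, a spanning circuit $C$ of $N_v$ has $\ini_y(C)=C$.

By Theorem~\ref{criterion}, then, a set of circuits is a tropical basis if and only if it contains a cutting family of every $N_v$. Different sites share no spanning circuit, and the first statement follows.

If the flat $F$ is a circuit, its site has $F$ as its only spanning circuit, and $F-z$ is saturated for $z\in F$. Hence $\D_v=\{F\}$. If $N_v$ has no proper saturated set, then $\D_v=\emptyset$. In the remaining case $\D_v$ contains some $C\ne F$. Choose $e\in F\setminus C$. The spanning circuits through $e$ contain a minimal cutting family, and it omits $C$.
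\end{proof}

\subsection{Binary matroids}

The proof of Lemma~\ref{extend}(a) shows that each $N_v$ is a restriction of some $M_{\tilde y}$. So the next statement applies whenever all cells of the matroid subdivision are binary, for example to the series-parallel spaces of \cite{Sp} with $d\ge 2$.

\begin{proposition}
Suppose $M$ is simple and every $N_v$ is binary. The minimal tropical bases are obtained by choosing one spanning circuit, arbitrarily, from each $N_v$ whose simplification is a circuit. In particular they all have the same size.
\end{proposition}

\begin{proof}
Each $N_v$ has rank at least two. Represent it over $\mathbb F_2$, and let $B$ be a basis inside a proper saturated set $X$. Every $z\notin X$ is the sum of the vectors in $B$. If some $x\in X$ were the sum of a subset $B'\subseteq B$ with $|B'|\ge2$, then $z$ would lie in the closure of the nonspanning set $(B\setminus B')+x$. So $N_v$ simplifies to a circuit, and $X$ is the complement of a parallel class. Conversely, in such a matroid the complement of each parallel class is saturated and is cut by every spanning circuit.
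\end{proof}

With constant coefficients each $N_v$ is simple, so there is no choice to make. This is the uniqueness theorem of \cite{YY,Na}.

\subsection{Ternary matroids}

Let $V=V_1\oplus\dots\oplus V_s$ be a vector space over $\mathbb F_3$ with $\dim V\ge2$ and $\dim V_i\in\{1,2\}$, and fix nonzero vectors $w_i\in V_i$. Let $X$ consist of the projective point $w_i$ when $\dim V_i=1$, and of the three points of $V_i$ other than $w_i$ when $\dim V_i=2$. Let $Z$ be a nonempty set of points of the form $\pm w_1\pm\dots\pm w_s$. Call the matroid on $X\cup Z$ \emph{forbidden} unless it is a circuit. Examples are $U_{2,4}$, the rank three whirl, $R_6$ and the non-Fano plane.

\begin{proposition}
With constant coefficients, a simple ternary matroid has a unique minimal tropical basis if and only if none of its flats is isomorphic to a forbidden matroid.
\end{proposition}

\begin{proof}
Let $X$ be a proper saturated set in a simple ternary matroid $N$ of rank $r\ge2$, and let $z\notin X$. If $X$ contained a circuit of size at least four, we could contract $r-3$ elements of $X$ and obtain four points in general position in a plane, with $z$ on none of their lines. This is a $U_{3,5}$ minor. Similarly, a four-point line in $X$ would give a $U_{2,5}$ minor. Neither minor is ternary.

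So all circuits in $X$ are triangles. Two triangles that meet in a point and span a plane contain a circuit of size four. Hence the components of $N|X$ are points and triangles, and $X$ has the form described above.

For such an $X$, a vector $z=\sum z_i$ with $z_i\in V_i$ avoids every hyperplane spanned by elements of $X$ if and only if $z_i=\pm w_i$ for all $i$. So the matroids $X\cup Z$ are exactly the simple ternary matroids with a proper saturated set. Now apply Theorem~\ref{minimal}.
\end{proof}

\section{Tropical rank and tropical minors}

We now regard $A$ as a matrix whose rows are equations of $L$, and write $A[R,Z]$ for its submatrix with rows $R$ and columns $Z$. A square matrix $(a_{ij})$ has tropical determinant $\tdet=\min_\sigma\sum_ia_{i\sigma(i)}$. It is \emph{nonsingular} if this minimum is finite and only one permutation attains it. The \emph{tropical rank} of a matrix is the largest size of a nonsingular submatrix.

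The following criterion says that the tropical Cramer rule \cite{RST}, applied to suitable rows, must return the fundamental circuits of each basis.

\begin{theorem}\label{cramer}
The rows of $A$ form a tropical basis if and only if for every basis $B$ of $M$, with complement $Z$, there is a set $R$ of $k$ rows such that $A[R,Z]$ is nonsingular and
\begin{equation}\label{minors}
\tdet A[R,Z-z+b]-\tdet A[R,Z]=p(B-b+z)-p(B)
\end{equation}
for all $z\in Z$ and $b\in B$.
\end{theorem}

\begin{proof}
Consider rows $a^z$, one for each $z\in Z$, shifted by constants so that $a^z_z=0$. Draw an arc $z\to w$ of length $a^z_w$ for each $w\ne z$ in the support of $a^z$. The identity is the unique optimal permutation in the columns $Z$ exactly when all directed cycles have positive length.

Assume this holds. A bijection from $Z$ to $Z-z+b$ splits into a path from $z$ to $b$, cycles and fixed points. So the left side of \eqref{minors} is the distance $\delta(z,b)$, and \eqref{minors} reads $\delta(z,b)=c_{zb}$. Moreover, every finite $x\in\cT(A)$ satisfies
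\begin{equation}\label{path}
x_z\ge\min_{b\in B}\,(\delta(z,b)+x_b)\qquad\text{for all }z\in Z.
\end{equation}
Indeed, each $z\in Z$ has an arc $z\to w$ with $a^z_w+x_w\le x_z$. A cycle of such arcs would have length at most $0$, so following them leads to $B$.

\emph{The condition is sufficient.} Let $x\in\cT(A)$ be finite, and let $B$ be a basis of $M_x$. Index the corresponding rows $R$ by the optimal permutation. We have $x_z\le\min_b(c_{zb}+x_b)$, and \eqref{path} gives the reverse inequality. So $x\in L$ by \eqref{local}. As in the proof of Theorem~\ref{criterion}, it is enough to consider finite points.

\emph{The condition is necessary.} Fix $B$. For $b,b'\in B$ put $c_{bb}=0$, and $c_{b'b}=\infty$ if $b'\ne b$. Each $w\in E$ now has a vector $c_w\in\TT^B$ with nonempty support. Divide $Z$ into classes, two elements being in the same class if their vectors differ by a constant.

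Let $Q$ be a class and $q\in Q$, and let $(F,y)$ be the site of the circuit in $B+q$. Then $F=\{w:\supp c_w\subseteq\supp c_q\}$, and $B\cap F$ is a basis of $M_{F,y}$. Also $y_z=c_{zb}+y_b$ for all $z\in Q$ and $b\in B\cap F$. By Theorem~\ref{criterion}, some row cuts $F\setminus Q'$ whenever $\emptyset\ne Q'\subseteq Q$. So we can list $Q$ as $z_1,\dots,z_m$ and choose rows $a^{z_i}$ supported in $F$ with
\[
\ini_y(a^{z_i})\cap\{z_i,\dots,z_m\}=\{z_i\}.
\]
Do this for every class, and shift the rows so that $a^z_z=0$. Then
\begin{equation}\label{triangle}
a^z_w+c_{wb}\ge c_{zb}\qquad(z\in Z,\ w\in E,\ b\in B).
\end{equation}
To see this, let $(F,y)$ be the site of the class of $z$. The left side is infinite unless $w,b\in F$, and in that case
\[
a^z_w+c_{wb}\ge a^z_w+y_w-y_b\ge y_z-y_b=c_{zb}.
\]
Equality here forces $w\in\ini_y(a^z)$.

Suppose a cycle has length at most $0$. An arc $z\to w$ implies $\supp c_w\subseteq\supp c_z$, so the support is constant on the cycle. Sum \eqref{triangle} around the cycle for each $b$ in this support. We find that equality holds at every arc. So the cycle lies in one class, and each arc $z\to w$ has $w\in\ini_y(a^z)$. Then $w$ precedes $z$ in the list, which cannot happen all around a cycle.

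Thus the chosen rows are nonsingular in the columns $Z$, and in particular distinct. Summing \eqref{triangle} along paths gives $\delta(z,b)\ge c_{zb}$. For the reverse inequality, assume $c_{zb}<\infty$. Apply \eqref{path} to the point of $L$ given by \eqref{local} with coordinate $0$ at $b$ and very large coordinates on $B-b$. This gives $\delta(z,b)\le c_{zb}$.
\end{proof}

The lists in this proof can be built greedily. So a set of equations can be tested in time polynomial in $n$, the number of rows and the number of bases of $M$.

Suppose $L$ is the tropicalization of a subspace over the Puiseux series in $t$, and $A$ records the valuations of a matrix $\tilde A$ of linear forms vanishing on that subspace. If $A[R,Z]$ is nonsingular, the rows $R$ of $\tilde A$ span the orthogonal complement. Condition \eqref{minors} then says that each neighboring minor $\det\tilde A[R,Z-z+b]$ has valuation equal to its tropical determinant. This absence of cancellation is what must be added to the rank condition of \cite{YY}.

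\begin{example}
Uniqueness depends on the coefficients and not only on $M$. The forms
\[
X_1+X_2-X_4,\qquad X_2+X_3-X_5,\qquad \lambda X_1+X_3-X_6
\]
give the rank three whirl for both $\lambda=1$ and $\lambda=t$. For $\lambda=1$ the set $\{4,5,6\}$ is saturated, so there are several minimal tropical bases. For $\lambda=t$, the only maximal minor with two finite terms has columns $1,2,3$, and its terms are $0$ and $1$. By Theorem~\ref{cramer} the three closed circuits form a tropical basis, which is then the unique minimal one. \qed
\end{example}

The conjecture in \cite[Section 4]{YY} concerns matrices $\tilde A$ as above when all Pl\"ucker coordinates of the subspace are nonzero. It asserts that the rows form a tropical basis if any $k$ columns of $A$ have tropical rank $k$. For matrices with exactly $k$ rows this is \cite[Theorem 5.3]{RST}.

\begin{theorem}
Let $1\le k<n$. The conjecture holds for subspaces of codimension $k$ in $n$-space if and only if $k\le2$.
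\end{theorem}

\begin{proof}
If $k=1$, Lemma~\ref{extend}(b) at the only site shows that every equation is the circuit.

Let $k=2$, and suppose $A$ is not a tropical basis. Then it has a defect $(F,y,Z)$, and $F=E$ because $M$ is uniform. The dual matroid $M_y^*$ has rank two, $Z$ is independent in it, and each $E\setminus\ini_y(a)$ is a proper flat of it by Lemma~\ref{extend}(b). If $|Z|=2$, every $\ini_y(a)$ meets $Z$ and hence contains it. If $Z=\{z\}$, every $E\setminus\ini_y(a)$ contains $z$ and hence is the closure of $z$ in $M_y^*$. In both cases two indices lie in all the sets $\ini_y(a)$. The corresponding columns differ by a constant, so they have tropical rank one.

Now let $k\ge3$. We give counterexamples.

\emph{Case 1: $d=1$.} The line spanned by $(1,\dots,1)$ satisfies the $k+1$ forms
\[
X_1-(1+t^s)X_2+t^sX_3,\qquad X_3-(1+t^s)X_4+t^sX_1\qquad(s=1,2)
\]
and $X_j-X_1$ for $j\ge5$. The first four rows and columns of $A$ are
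\[
\begin{pmatrix}0&0&1&\infty\\0&0&2&\infty\\1&\infty&0&0\\2&\infty&0&0\end{pmatrix}.
\]
Rows $1,2,3$ are nonsingular in columns $234$ and $134$. Rows $1,3,4$ are nonsingular in columns $124$ and $123$. Adjoining the rows $X_j-X_1$ gives a nonsingular $k\times k$ submatrix omitting any one of the first four columns. To omit a column $j\ge5$, use rows $1,2,3$ and all rows after the fourth; the row $X_j-X_1$ is then forced onto column $1$. So the rank condition holds, but $\one_{\{3,4\}}\in\cT(A)\setminus L$.

\emph{Case 2: $d\ge2$.} Choose a complex $d\times n$ matrix whose only vanishing maximal minor has column set $H$, and add $t$ times a generic matrix. The row space has $p(H)=1$ and $p=0$ elsewhere. Fix $e\notin H$ and put $Z=E\setminus(H+e)$, so $|Z|\ge2$. Let $A$ consist of all circuits except those containing $e$ and exactly one element of $Z$.

A circuit in $A$ either has two or more elements of $Z$ and all coefficients $0$, or it is $H+w$, with coefficients $0$ on $H$ and $1$ at $w$. So $-\one_Z\in\cT(A)$. This point violates the omitted circuits, so $A$ is not a tropical basis.

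On the other hand, each $Y$ with $d\le|Y|<n$ is cut by the support of a row. If $Y=H+e$, use $H+z$ with $z\in Z$. If $Y\subsetneq H+e$, use $H+e$. If $Y$ meets $Z$, pick $w\notin Y$, in $Z$ if possible, and add $d$ elements of $Y$ so that the result has at least two elements of $Z$. Start from the complement of any $k$ columns and enlarge $Y$ by one element at a time in this way. The rows used form a triangular $k\times k$ submatrix with finite diagonal, so the rank condition holds.
\end{proof}

\section{The size of a tropical basis}

We begin with some properties of a loopless matroid $N$ of rank $r$ on $F$. Let $j=|F|-r$ be its nullity and $s$ the number of its spanning circuits. A spanning set $X$ contains at least $|X|-r+1$ bases, since each further element can be exchanged into a fixed basis. An intersection of saturated sets is saturated if it spans. So each spanning set $S$ lies in a least saturated set $\sat S$. Let $h(N)$ be the largest number of proper saturated sets in a chain.

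\begin{lemma}\label{chain}
Write $h=h(N)$.
\begin{enumerate}
\item[(a)] We have $s\ge h(j+1)/2$ and $s\ge\binom h{r+1}$.
\item[(b)] For spanning $S$ and any $T\subseteq F$, there are at most $\min(|T|,h)$ spanning circuits that \emph{force $T$ from $S$}: a saturated set that contains $S$ and is cut by none of them contains $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $X_1\subsetneq\dots\subsetneq X_{h+1}=F$ be saturated. Put $n_0=|X_1|-r+1$ and $n_i=|X_{i+1}\setminus X_i|$ for $i\ge1$. These $h+1$ positive integers sum to $j+1$. The circuits $B+z$, with $B\subseteq X_i$ a basis and $z\in X_{i+1}\setminus X_i$, are all distinct. Hence
\[
s\ge\sum_{i'<i}n_{i'}n_i=\tfrac12\sum_in_i(j+1-n_i)\ge\tfrac12h(j+1).
\]
Next choose $z_i\in X_{i+1}\setminus X_i$. No $z_i$ is in the closure of fewer than $r$ earlier ones. So any $r$ of them form a basis, and any $r+1$ form a spanning circuit.

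(b) Start with $X=\sat S$. While some $z\in T$ lies outside $X$, record the circuit $B+z$ for a basis $B\subseteq X$, and replace $X$ by $\sat{X+z}$.
\end{proof}

\subsection{Arbitrary rank}

\begin{theorem}\label{order}
There is an absolute constant $\gamma$ such that every tropical linear space of rank $d$ in $\TT^n$ has a tropical basis of at most $\frac\gamma{d+1}\binom nd$ circuits. Thus
\[
\frac1{d+1}\binom nd\le\tau(d,n)\le\frac\gamma{d+1}\binom nd\qquad\text{for all }1\le d<n.
\]
\end{theorem}

The random construction in the next lemma adapts to matroids the idea behind Pikhurko's Tur\'an systems \cite{Pi}. Its last step, which adds one circuit for each selected circuit, follows the treatment of uniform matroids in \cite{BBM}.

\begin{lemma}\label{sparse}
If $j\ge1$, then $N$ has a cutting family of at most $\gamma s/j$ circuits, where $\gamma$ is an absolute constant.
\end{lemma}

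\begin{proof}
We may assume $j\ge2$. Define $m\ge0$ by $2^{m+1}\le j<2^{m+2}$. Independently give each element a \emph{level} $i\ge1$ with probability $2^{-i}$, and let $P_i$ be the set of elements of level $i$. Independently \emph{mark} each pair $(i,T)$, for $i\le m$ and $T\subseteq F$, with probability $2^{i+1}/j$.

Let $C$ be a spanning circuit and put $I_i=C\cap P_i$. A level $i\le m$ is \emph{open} for $C$ if $(i,I_i+w)$ is marked for some $w\in P_i\setminus\cl(I_i)$. This depends on $C$ only through $I_i$. \emph{Select} $C$ if at most two levels are open, or if for some $i\le m$ the pair $(i,I_i)$ is marked and at most two levels below $i$ are open.

\emph{Few circuits are selected.} Condition on the levels of the elements of $C$. An element $w\notin C$ lies in $\cl(I_i)$ for at most two $i$. Otherwise there would be three such sets $I_i$, all nonempty because $w$ is not a loop. Two of them would have an independent union, and hence disjoint closures.

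So, for $J\subseteq[m]$, each of the $j-1$ elements outside $C$ opens a level in $J$ with probability at least $2(|J|-2)/j$, independently of the others. The probability that no level in $J$ is open is therefore at most $\ee^{2-|J|}$. It follows that at most two of the first $i$ levels are open with probability at most $(i+1)^2\ee^{4-i}$. The mark of $(i,I_i)$ is independent of which lower levels are open. Hence $C$ is selected with probability at most
\[
(m+1)^2\ee^{4-m}+\sum_{i=1}^m\frac{2^{i+1}}j\,i^2\ee^{5-i}.
\]
This is $O(1/j)$, since $2<\ee$ and $j<2^{m+2}$. Fix an outcome with $O(s/j)$ selected circuits.

\emph{If no selected circuit cuts the proper saturated set $Y$, then every basis $B\subseteq Y$ lies in a selected circuit contained in $Y$.} Take $z\notin Y$. The circuit $C=B+z$ cuts $Y$, so it is not selected and has at least three open levels. Let $i$ be its lowest open level other than the level of $z$, and let $w$ open it.

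If $B+w$ is a circuit, put $C'=B+w$. Otherwise $w\in Y$. Since $w\notin\cl(I_i)$, the fundamental circuit of $w$ over $B$ then contains some $u\in B\setminus P_i$, and we put $C'=C-u+w$. In this second case $B-u+w$ is a basis in $Y$, so $C'$ is a spanning circuit that cuts $Y$.

In both cases $C'$ comes from $C$ by adding $w$ and removing an element outside $P_i$. So $(i,C'\cap P_i)$ is marked. A level below $i$ that is open for $C'$ is the level of $z$ or of the removed element. Hence $C'$ is selected and does not cut $Y$. This rules out the second case and gives $C'=B+w\subseteq Y$.

\emph{Completing the family.} Fix a basis $B_0$. For each selected $C$ with $B_0\not\subseteq\sat C$, choose $z_C\in B_0\setminus\sat C$ and add a circuit forcing $z_C$ from $C$. Also add at most $h(N)\le2s/j$ circuits forcing $F$ from $B_0$. The family still has size $O(s/j)$.

Suppose no member cuts the proper saturated set $Y$. Extend $Y\cap B_0$ to a basis $B\subseteq Y$, and take a selected $C$ with $B\subseteq C\subseteq Y$. If $z_C$ were defined, it would lie in $Y\cap B_0\subseteq C$, which is absurd. So $B_0\subseteq\sat C\subseteq Y$. Then $Y=F$, a contradiction.
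\end{proof}

\begin{proof}[Proof of Theorem~\ref{order}]
For a circuit $C$ of $M$, let $j_C$ be the nullity of $\cl(C)$. By Theorem~\ref{minimal} and Lemmas~\ref{sites} and~\ref{sparse}, some tropical basis has at most $\gamma\sum_C1/j_C$ circuits.

The matroid $M/\cl(C)$ is loopless of nullity $k-j_C$, so it has at least $k-j_C+1\ge k/j_C$ bases. Adding any of them to $C$ gives a $(d+1)$-set whose only circuit is $C$. Therefore
\[
\sum_C\frac1{j_C}\le\frac1k\binom n{d+1}=\frac1{d+1}\binom nd.
\]
The lower bound is \cite[Theorem 2.10]{BJSST}.
\end{proof}

\subsection{Fixed rank}

For tropical bases of $U_{d,n}$ made of circuits, the lower bound in the next theorem is \cite[Theorem 20]{BBM}, and that paper also treats $U_{2,n}$ in detail. For the upper bound we use the packing theorem of Frankl, R\"odl and Pippenger \cite{FR,PS}: for any fixed $d$-uniform hypergraph, the complete $d$-uniform hypergraph on $n$ vertices contains edge-disjoint copies of it covering all but $o(n^d)$ edges.

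\begin{theorem}
For fixed $d\ge2$ and $n\to\infty$,
\[
\tau(d,n)=\Big(\frac2{2d+1}+o(1)\Big)\binom nd,
\]
and circuits suffice for the upper bound.
\end{theorem}

\begin{proof}
\emph{This many hyperplanes are necessary.} Let $A$ be a tropical basis of $U_{d,n}$ with $n\ge d+2$. Every set with at least $d$ elements is saturated, and every $\ini_0(a)$ has at least $d+1$ elements. Call the sets $\ini_0(a)$ of size $d+1$ \emph{blocks}. By Theorem~\ref{criterion}, every $d$-set lies in a block. Let each $d$-set share one unit of weight equally among the blocks containing it.

A block that has a $d$-subset in common with another block receives at most $d+\frac12$. Any other block $D$ receives $d+1$. It must itself be cut, and only a set $\ini_0(a)$ of the form $D+z$ can cut it. That set contains no other block, and we pass it half the weight of $D$. Now no set has weight above $d+\frac12$, so $|A|\ge\binom nd/(d+\frac12)$.

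\emph{This many circuits are sufficient.} Fix a positive integer $K$ and put $\ell=3K+d$. All error terms below depend only on $d$ and $K$.

At each site $(F,y)$ with $F\ne E$, take the spanning circuits through the least element of $F$. Such a circuit is determined by its other elements, since they span $F$, and there are fewer than $d$ of them. This uses $O(n^{d-1})$ circuits.

From now on $v$ runs over the sites with $F=E$. Their matroids are connected and give distinct maximal cells of the matroid subdivision. The beta invariant is positive on these cells and additive over the maximal cells \cite[Section 6]{Sp}. So there are at most $\beta(M)\le\binom{n-2}{d-1}$ such sites.

Put $h_v=h(N_v)$. Lemmas~\ref{sites} and~\ref{chain} give $\sum_v\binom{h_v}{d+1}\le\binom n{d+1}$. Separating the terms with $h_v\le n^{2/3}$ from the rest, we obtain
\begin{equation}\label{heights}
\sum_vh_v=O(n^{d-1/3})+O(n^{d+1-2d/3})=o(n^d).
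\end{equation}

Let $\D$ be a family of $(d+1)$-sets. A \emph{survivor} at $v$ is a proper saturated set of $N_v$ that is not cut by any circuit of $N_v$ belonging to $\D$. If two survivors share a basis, their intersection is a survivor. So distinct minimal survivors at $v$ share no basis. Let $\mu$ be the total number of minimal survivors at all $v$.

At each $v$, fix a basis, force it from every minimal survivor, and force $E$ from it. Together with the circuits of $M$ in $\D$ and those already taken, this gives a tropical basis. By Lemma~\ref{chain}(b) and \eqref{heights}, its size is at most
\begin{equation}\label{total}
|\D|+d\mu+o(n^d).
\end{equation}

\emph{Minimal survivors with at least $\ell$ elements.} Let $b(X)$ be the number of bases in the minimal survivor $X$ at $v$. A basis $B\subseteq X$ and an element $z\notin X$ determine $v$, as the site of $B+z$, and then they determine $X$. So $\sum b(X)(n-|X|)\le n\binom nd$. At most $\binom nd/K$ minimal survivors therefore have $b(X)(n-|X|)\ge Kn$.

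The others satisfy $(|X|-d+1)(n-|X|)<Kn$. For large $n$ one factor is at least $n/3$, so either $|X|<\ell$, or $n-|X|<3K$ and $b(X)<Kn$. If a survivor of the latter kind occurs at $v$, then $N_v$ has at most $2^{3K+d}Kn$ bases, since each basis meets $X$ in a subset of a basis in $X$. Each survivor of this kind contains at least $n/2$ bases. So there are $O(1)$ of them at each site, and $O(n^{d-1})$ in all.

\emph{The family $\D$.} For $0\le i<K\ell$, put $S_i=\{2i+1,\dots,2i+d\}$. The two \emph{blocks of stage $i$} are $S_i\cup\{2i+d+1\}$ and $S_i\cup\{2i+d+2\}$. Their $2d+1$ subsets of size $d$ are the \emph{edges of stage $i$}. Apart from $S_i$, these have largest element $2i+d+1$ or $2i+d+2$ and do not contain both. Since $d\ge2$, the set $S_{i+1}$ does contain both. Hence different stages have different edges.

Pack the complete hypergraph on $E$ with copies of this hypergraph, covering all but $o(n^d)$ edges. Let $\D_0$ consist of the blocks of the copies. Then $|\D_0|\le\frac2{2d+1}\binom nd$.

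Call a $d$-set $B$ \emph{good} if there are distinct $z_1,\dots,z_\ell\notin B$ such that each $z_i$ lies in a block contained in $B\cup\{z_1,\dots,z_i\}$. Starting from an edge of a copy, we can add in this way the two missing vertices of its stage, and then two vertices at each later stage. So all edges before the last $\ell$ stages are good. At most $\binom nd/K+o(n^d)$ sets are not good. Fix a sequence for each good set, and let $\D$ be the image of $\D_0$ under a uniformly random permutation of $E$.

\emph{Minimal survivors with fewer than $\ell$ elements.} Fix a $d$-set $B$. For $n>2\ell$ there is at most one $v$ at which $B$ is a basis with $|\sat B|<\ell$. Otherwise an element $z$ outside both sets $\sat B$ would give a circuit $B+z$ with two sites. So $B$ is a basis of at most one minimal survivor of size less than $\ell$.

Suppose this $v$ exists, and condition on $B$ being good for $\D$. Its sequence $z_1,\dots,z_\ell$ is uniformly distributed among sequences of distinct elements outside $B$. Put $B_i=B\cup\{z_1,\dots,z_i\}$. With probability at least $1-\ell^2/(n-d-\ell)$, we have $z_i\notin\sat{B_{i-1}}$ for every $i$ with $|\sat{B_{i-1}}|<\ell$.

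In that event $B$ lies in no survivor $Y$ at $v$ with $|Y|<\ell$. Indeed, suppose inductively that $B_{i-1}\subseteq Y$ and that all its $d$-subsets are bases. Then $\sat{B_{i-1}}\subseteq Y$, so $z_i\notin\sat{B_{i-1}}$. Hence $z_i$ forms a circuit with each $d$-subset of $B_{i-1}$, and all $d$-subsets of $B_i$ are bases. One of these circuits is in $\D$, so $z_i\in Y$. At $i=\ell$ this contradicts $|Y|<\ell$.

Summing over $B$, the expected number of minimal survivors of size less than $\ell$ is at most $\binom nd/K+o(n^d)$. So some choice of $\D$ has $\mu\le\frac2K\binom nd+o(n^d)$. By \eqref{total},
\[
\tau(d,n)\le\Big(\frac2{2d+1}+\frac{2d}K+o(1)\Big)\binom nd,
\]
and $K$ was arbitrary.
\end{proof}

We have not determined $\tau(d,n)$ exactly. Even for uniform matroids, the exact minimum is tied to Tur\'an numbers \cite{BBM}.

\begin{problem}
Does $U_{d,n}$ need the most hyperplanes for every $d$ and $n$? Is $\tau(d,n)=\big\lceil\frac2{2d+1}\binom nd\big\rceil$ for fixed $d\ge2$ and all large $n$?
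\end{problem}

\end{document}
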